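\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\stmt}[2]{\par\medskip\noindent\textbf{#1}: {\em #2}\par\medskip}
\newcommand{\pf}{\noindent\textbf{Proof}: }
\newcommand{\done}{\hfill$\square$\par\medskip}

\title{The Biswas-Mitra-Bhattacharyya conjecture for an ideal Bose gas with
arbitrary density of states: counterexamples and proof of a corrected statement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Biswas-Mitra-Bhattacharyya (BMB) conjecture says that a hump of the scaled
energy fluctuation over its classical value signals a discontinuity of the
specific heat. It has so far been treated only for power law spectra. We show
that it is false in general: it fails for the massive relativistic Bose gas, for
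shell and flat-bottomed traps, and on the cubic lattice. We then prove a
corrected statement for an ideal Bose gas with any density of states: a hump that
persists down to zero temperature as the gas is diluted forces a discontinuity.
We also prove the original implication, in the condensed phase, for traps that
are sums of power laws, and determine exactly when it holds for a relativistic
gas in a power law trap. For a single power law we find the exact threshold for
the hump, valid at all temperatures.
\end{abstract}

\section{Introduction}
Since Bose-Einstein condensation was achieved in alkali vapours
\cite{anderson,davis}, the influence of the trap on the thermodynamics of a
quantum gas has been open to experiment. For the ideal gas the jump of the
specific heat $C_V$ at the critical temperature $T_c$ is well understood in power
law potentials \cite{groot,bagnato}. The free relativistic gas in three
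dimensions has no jump unless the particles are massless \cite{landsberg,kremer}.
The roles of the low and high energy parts of the spectrum in condensation have
also been examined recently \cite{poly,camacho}.

Less is known about the variance $\Delta\epsilon^2$ of the energy of one
particle. In a classical gas it equals $kT^2C_V^{cl}$, where $C_V^{cl}$ is the
Boltzmann specific heat per particle. Biswas, Mitra and Bhattacharyya \cite{bmb}
found that $\Delta\epsilon^2/kT^2C_V^{cl}$ rises above $1$ just below $T_c$ in a
three dimensional harmonic trap. They conjectured that in any system such a hump
indicates a discontinuity of $C_V$. Faruk and Rahman \cite{fr} treated the
Hamiltonian $bp^l+\sum_{i=1}^d c_i|r_i/a_i|^{n_i}$, whose density of states is
proportional to $\epsilon^{\chi-1}$ with $\chi=d/l+\sum_i1/n_i$. From a numerical
table they concluded that the condensed phase has a hump when $\chi\geq2.3$. As
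$C_V$ jumps when $\chi>2$, the conjecture follows for these traps. They left the
relativistic gas as an open problem. We know of no later progress on the
conjecture.

In this paper we drop the assumption of a power law. The conjecture then becomes
false, and we give several counterexamples. Our main positive result holds for
every spectrum: if at each low temperature some particle number produces a hump,
then $C_V$ is discontinuous. For a power law, a hump at one temperature gives a
hump at every temperature by scaling, so this contains the implication of
Ref.~\cite{fr}. A single hump is already sufficient when $d\geq l$ and the
potential is any sum of power laws. For the relativistic gas in a power law trap
we obtain a complete classification. Finally, the number $2.3$ is replaced by an
exact threshold $\chi_*$, which lies between $2.26$ and $2.27$.

Section 2 sets up the thermodynamic quantities. Section 3 contains the theorems
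on the hump, then the criterion for the jump, and then their consequences for the
conjecture. Section 4 discusses the results and section 5 concludes.

\section{Grand potential, specific heat and energy fluctuation for a general
spectrum}
We work in the thermodynamic limit, with a density of states
$\rho(\epsilon)\geq0$ on $\epsilon>0$. We assume that
$G(\epsilon)=\int_0^\epsilon\rho$ is positive and grows at most polynomially, and
that the gas condenses, that is, $\int_0^1\rho\,\epsilon^{-1}d\epsilon<\infty$.
Put $\beta=1/kT$ and $x=\beta\epsilon$. The grand potential of the excited states
and the occupation number at fugacity $z$ are
\begin{equation}
q=-\int\rho\ln(1-ze^{-x})\,d\epsilon,\qquad n=\frac1{z^{-1}e^x-1}.
\end{equation}
We write
\begin{equation}
M_j=\int\rho\,x^jn\,d\epsilon,\qquad I_j=\int\rho\,x^jn(1+n)\,d\epsilon .
\end{equation}
For $T>T_c$ the fugacity is fixed by $M_0=N$. For $T\leq T_c$ we have $z=1$, and
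$N-M_0\geq0$ particles have zero energy. The total energy is $kTM_1$. Since
$dn=-n(1+n)(x\,d\ln\beta-d\ln z)$, the specific heat per particle at fixed $N$ is
\begin{equation}\label{cv}
C_V=\frac kN\begin{cases}I_2-I_1^2/I_0,&T>T_c,\\ I_2,&T<T_c.\end{cases}
\end{equation}

Brackets denote the classical average in the same trap at the same temperature:
\begin{equation}
Z(\beta)=\int\rho\,e^{-x}d\epsilon,\qquad
\av f=\frac1Z\int\rho\,f\,e^{-x}d\epsilon,\qquad
u=\av x,\qquad\sigma^2=\av{x^2}-u^2 .
\end{equation}
Thus $C_V^{cl}=k\sigma^2$, and the scaled energy fluctuation of
Refs.~\cite{bmb,fr} is
\begin{equation}\label{R}
R=\frac{\Delta\epsilon^2}{kT^2C_V^{cl}}
=\frac1{\sigma^2}\Big(\frac{M_2}N-\frac{M_1^2}{N^2}\Big).
\end{equation}
As in Ref.~\cite{fr}, a \emph{hump} means that $R>1$ somewhere in the condensed
phase. We say that there is a \emph{hump at temperature $T$} if $R>1$ at this
temperature for some $N$ with $T\leq T_c(N)$.

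At $z=1$ and fixed $T$, the right side of (\ref{R}) has its maximum $R_*$ at
$N=N_*$, where
\begin{equation}\label{Rstar}
N_*=\frac{2M_1^2}{M_2},\qquad R_*=\frac{M_2^2}{4\sigma^2M_1^2}.
\end{equation}
So there is a hump at $T$ if $R_*>1$ and $M_0\leq N_*$. For
$\rho\propto\epsilon^{\chi-1}$ we have $u=\sigma^2=\chi$ and
$M_j=Z\,\Gamma(\chi+j)\zeta(\chi+j)/\Gamma(\chi)$. Hence
\begin{equation}\label{Q}
R_*=Q(\chi)^2,\qquad
Q(\chi)=\frac{(\chi+1)\,\zeta(\chi+2)}{2\sqrt\chi\,\zeta(\chi+1)},\qquad
\frac{M_0}{N_*}=\frac{\chi+1}{2\chi}\,
\frac{\zeta(\chi)\zeta(\chi+2)}{\zeta(\chi+1)^2}.
\end{equation}
The function tabulated in Ref.~\cite{fr} is $\chi Q(\chi)^2$.

When $\ln\rho$ is a Lipschitz function of $\ln\epsilon$, we define the local
exponent $\chi(\epsilon)=1+d\ln\rho/d\ln\epsilon$. Integration by parts gives
$\av x=\av\chi$ and $\av{x^2}=\av{(\chi+1)x}$, that is,
\begin{equation}\label{parts}
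u=\av\chi,\qquad\sigma^2-u=\av{\chi x}-\av\chi\av x .
\end{equation}

\section{Theorems on $\Delta\epsilon^2$ and $C_V$ of the Bose gas}
We begin with a test that excludes a hump. With $n=1/(e^x-1)$, define
\begin{equation}
B_j=\av{x^jn},\qquad
Y(c)=2cB_1-B_2=\Big\langle\frac{(2c-x)\,x}{e^x-1}\Big\rangle .
\end{equation}

\stmt{Lemma 3.1}{(i) There is no hump at temperature $T$ if $u\leq\sigma$, or if
$(u-c)^2\leq Y(c)$ for some $c\in[0,\sigma]$.

\noindent(ii) Suppose that $\rho/\epsilon^{\chi-1}$ is nonincreasing for a
constant $\chi\in(1,3]$. Then $u\leq\chi$, and for $c\geq1$,
\[
Y(c)\geq Y_\chi(c):=2c\chi[\zeta(\chi+1)-1]-\chi(\chi+1)[\zeta(\chi+2)-1]>0 .
\]}

\pf (i) A variance is at most the mean square deviation from any number $c$, so
\begin{equation}\label{test}
N\sigma^2(R-1)\leq M_2-2cM_1+N(c^2-\sigma^2).
\end{equation}
In the condensed phase $M_j=Z\av{x^j(1+n)}$ and $N\geq M_0\geq Z$. For
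$0\leq c\leq\sigma$ we may therefore replace $N$ on the right by $Z$. The right
side then becomes $Z[(u-c)^2-Y(c)]$, which proves the second criterion.

If $u\leq\sigma$, take $c=u$ and replace $N$ by $M_0$. The right side becomes
$Z\av{(1+n)P}$ with $P=(x-u)^2-\sigma^2$. On $x>0$, $P$ is negative below
$x_0=u+\sigma$ and positive above it. Since $n$ decreases,
$\av{(1+n)P}\leq(1+n(x_0))\av P=0$.

(ii) Multiplying a probability density by a nonincreasing factor and normalizing
lowers the mean of an increasing function and raises that of a decreasing one
(Chebyshev's integral inequality). Let a superscript $\chi$ denote the value for
the pure power law. As $xn$ is decreasing, we get $u\leq\chi$ and
$B_1\geq B_1^\chi$. Applying the same fact to the density weighted by $xn$,
\[
\frac{B_2}{B_1}\leq\frac{B_2^\chi}{B_1^\chi}
=(\chi+1)\frac{\zeta(\chi+2)-1}{\zeta(\chi+1)-1}<\frac{\chi+1}2\leq2c .
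\]
The claim follows from $Y(c)=B_1(2c-B_2/B_1)$.\done

The first theorem settles the power law, including the normal phase. Here and in
Theorem 3.4 we compare distributions by counting sign changes, a classical method
\cite{karlin}.

\stmt{Theorem 3.2}{The equation $Q(\chi)=1$ has exactly one root $\chi_*>1$, and
$2.26<\chi_*<2.27$. Let $\rho\propto\epsilon^{\chi-1}$.

\noindent(i) If $\chi>\chi_*$, then $M_0<N_*$ and there is a hump of height
$Q(\chi)^2$.

\noindent(ii) If $\chi\leq\chi_*$, then $R\leq1$ at all temperatures, below and
above $T_c$.}

\pf Since $\ln\zeta$ is convex, $\zeta(s+1)/\zeta(s)$ increases with $s$. So does
$(\chi+1)/\sqrt\chi$ for $\chi\geq1$, and thus $Q$ is strictly increasing. The
Euler-Maclaurin formula gives
\[
\zeta(s)=1+2^{-s}+3^{-s}+4^{-s}\Big[\frac4{s-1}+\frac12+\frac s{48}
-\theta\,\frac{s(s+1)(s+2)}{46080}\Big],\qquad0<\theta<1 .
\]
With errors below $10^{-4}$, this yields
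\[
\begin{array}{c|ccccc}
s&2.26&3.26&4.26&3.27&4.27\\\hline
\zeta(s)&1.4545&1.1577&1.0664&1.1562&1.0659
\end{array}
\]
Hence $Q(2.26)<0.9995$ and $Q(2.27)>1.0002$.

(i) For $\chi>9/4$, Eq.~(\ref{Q}) gives
$M_0/N_*<\frac{13}{18}\zeta(2)/\zeta(3)<1$.

(ii) For $T\leq T_c$ we have $R\leq Q(\chi)^2\leq1$. For $T\geq T_c$, let $W$
take the value $1/j$ with probability $\pi_j\propto z^jj^{-\chi}$,
$j=1,2,\dots$ Expanding $n$ in powers of $z$ gives
\begin{equation}\label{RW}
R(\chi,z)=\mathrm E\,W^2+\chi\,\mathrm{Var}\,W .
\end{equation}

\emph{Reduction to $\chi=\chi_*$.} The mean $\mathrm EW$ decreases with $z$ and
tends to $1$ as $z\to0$. At $z=1$ it equals $\zeta(\chi+1)/\zeta(\chi)$. By
continuity there is a pair $(\chi',z')$ with the same mean as $(\chi,z)$, such
that $\chi\leq\chi'\leq\chi_*$ and either $z'=1$ or $\chi'=\chi_*$. The ratio
$\pi_j/\pi'_j\propto(z/z')^jj^{\chi'-\chi}$ is log-concave in $j$. So, unless
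$\pi=\pi'$, we have $\pi_j>\pi'_j$ exactly on a block $j_1\leq j\leq j_2$, where
$j_2$ may be infinite. Every term of
\[
\sum_j(\pi_j-\pi_j')\Big(\frac1j-\frac1{j_1}\Big)\Big(\frac1j-\frac1{j_2}\Big)
=\mathrm EW^2-\mathrm E'W^2
\]
is then nonpositive, and $R(\chi,z)\leq R(\chi',z')$. If $z'=1$ this is at most
$Q(\chi')^2\leq1$. It remains to treat $\chi=\chi_*$.

Since $\mathrm{Var}\,W\leq\mathrm E(W-\lambda)^2$, it suffices to find for each
$z$ a number $\lambda$ with
\[
F_\lambda(z):=\sum_{j\geq1}z^{j-2}j^{-\chi}\phi_\lambda(j)<0,\qquad
\phi_\lambda(j)=\frac1{j^2}-1+\chi\Big(\lambda-\frac1j\Big)^2 .
\]

\emph{The range $z\leq1/2$.} Take $\lambda=1$. Then $\phi_1(1)=0$,
$\phi_1(2)<-0.175$, $0<\phi_1(3)<0.135$, and $0<\phi_1(j)<1.3$ for $j\geq4$. So
$F_1$ is increasing. Using $(2/j)^\chi\leq(2/j)^2$ for $j\geq3$,
\[
2^\chi F_1(\tfrac12)<-0.175+\tfrac29(0.135)
+1.3\big(\tfrac1{16}+\tfrac1{50}+\tfrac1{72}\big)<0 .
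\]

\emph{The range $1/2\leq z\leq1$.} Take $\lambda=0.9$. Then $\phi_{0.9}(j)>0$ for
$j=1$ and for $j\geq4$, while the terms $j=2,3$ are affine in $z$. So $F_{0.9}$
is convex, and we need only check the two ends. We have
$\phi_{0.9}(j)-\phi_1(j)=\chi(0.2/j-0.19)$, $2^{-\chi}>1/5$ and $3^{-\chi}>1/13$.
Therefore
\[
F_{0.9}(\tfrac12)<F_1(\tfrac12)
+\chi\big(0.02-\tfrac{0.09}5-\tfrac{0.06}{13}\big)<0 .
\]
At $z=1$, the equation $Q(\chi)=1$ gives
\begin{align*}
F_{0.9}(1)&=(\chi+1)\zeta(\chi+2)-1.8\chi\,\zeta(\chi+1)
+(0.81\chi-1)\zeta(\chi)\\
&=2\sqrt\chi\,\zeta(\chi)\,(0.9\sqrt\chi-1)
\Big[0.45+\frac1{2\sqrt\chi}-\frac{\zeta(\chi+1)}{\zeta(\chi)}\Big].
\end{align*}
This is negative, because $0.45+1/(2\sqrt\chi)<0.79<\zeta(3.26)/\zeta(2.26)$.
\done

The next theorem assumes no smoothness, monotonicity or asymptotic form of
$\rho$. Its proof selects a temperature at which $Z$ can be compared with a power
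law, in the spirit of P\'olya peaks \cite{drasin}.

\stmt{Theorem 3.3}{Let $\rho$ be arbitrary. If there is a hump at every
sufficiently low temperature, then $G(\epsilon)=O(\epsilon^{2.1})$ as
$\epsilon\to0$.}

\pf \emph{Step 1.} For $x>0$,
\begin{equation}\label{minor}
\frac{(2.8-x)\,x}{e^x-1}\geq3e^{-x}-0.2 .
\end{equation}
This says that $h(x)=2.8x-x^2-3.2+3e^{-x}+0.2e^x$ is nonnegative. The zeros of
$h''$ are $x_\pm=\ln(5\pm\sqrt{10})$. On $[0,x_-]$, $h$ is convex with
$h(0)=h'(0)=0$, so $h\geq0$. On $[x_+,\infty)$, $h$ is convex and lies above its
tangent at $x=\ln13$. There $h>0.23$ and $0<h'<0.04$, so the tangent is positive
for all $x\geq0$. On $[x_-,x_+]$, $h$ is concave and nonnegative at both ends.

\emph{Step 2.} At a temperature with a hump, the three inequalities
\begin{equation}\label{three}
u\leq2.1,\qquad\sigma^2\geq\tfrac{14}{15}u,\qquad Z(2\beta)\geq2^{-2.1}Z(\beta)
\end{equation}
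cannot all hold. Suppose they do. The third says
$\av{e^{-x}}\geq2^{-2.1}>0.23$, so (\ref{minor}) gives $Y(1.4)\geq0.49$. Also
$B_2<0.8$, because $x^2n\leq(1/x+1/2+x/6)^{-1}<0.8$. Hence
\[
Y(\tfrac{14}{15})=\tfrac23Y(1.4)-\tfrac13B_2>0 .
\]
By Lemma 3.1(i), a hump requires $u>\sigma$. With the second inequality this
gives $u>14/15$. We can thus define $\theta\in[0,1]$ and $c$ by
\[
(u,c)=(1-\theta)\big(\tfrac{14}{15},\tfrac{14}{15}\big)+\theta\,(2.1,\,1.4).
\]
Both end points lie on the parabola $c^2=\frac{14}{15}u$. By convexity,
$c^2\leq\frac{14}{15}u\leq\sigma^2$. Since $Y$ is affine in $c$,
\[
Y(c)\geq0.49\,\theta\geq0.49\,\theta^2=(u-c)^2 .
\]
Lemma 3.1(i) now excludes the hump, a contradiction.

\emph{Step 3.} Put $t=\ln\beta$ and $f(t)=\ln Z+2.1\,t$. Then
\[
f'=2.1-u,\qquad f''=-u'=\sigma^2-u .
\]
The first inequality of (\ref{three}) reads $f'(t)\geq0$, and the third reads
$f(t+\ln2)\geq f(t)$. By hypothesis there is a hump for all $t$ larger than some
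$t_0$.

Suppose that $f'\geq0$ on $(t_0,\infty)$. Then the first and third inequalities
hold there, so the second fails and $u'>u/15$. This forces $u\to\infty$, contrary
to $u\leq2.1$. Hence $f'(t_1)<0$ for some $t_1>t_0$.

Given $t>t_1$, let $t_*$ minimize $f$ on $[t_1,t]$. Then $t_*>t_1$. If
$t_*\leq t-\ln2$, we would have $f'(t_*)=0$, $f''(t_*)\geq0$ and
$f(t_*+\ln2)\geq f(t_*)$, which Step 2 forbids. So $t-t_*<\ln2$. As $f'<2.1$,
\[
f(t)\leq f(t_*)+2.1\ln2\leq f(t_1)+2.1\ln2 .
\]
Thus $Z=O(\beta^{-2.1})$, and the theorem follows from
$G(\epsilon)\leq e\,Z(1/\epsilon)$.\done

The following two theorems concern a single hump.

\stmt{Theorem 3.4}{If $\rho$ is nondecreasing and $\rho/\epsilon$ is
nonincreasing, there is no hump.}

\pf Regard $\rho$ as a function of $x$. Since
$\rho(x)e^{-x}=\int_{[0,x]}e^{-(x-y)}e^{-y}d\rho(y)$, the classical variable $x$
is the sum of a unit exponential variable and an independent nonnegative one. So
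$u\geq1$ and $\sigma\geq1$. Lemma 3.1(ii) with $\chi=2$ gives $u\leq2$ and
\begin{equation}\label{Y2}
Y(c)\geq4c[\zeta(3)-1]-6[\zeta(4)-1]>0.8c-0.5\qquad(c\geq1).
\end{equation}

We need a better lower bound on $\sigma$. Let $P$ be a monic quadratic with roots
$x_1,x_2$, and let $0<x_1<a<x_2$. The two monotonicity assumptions give
\[
\int_0^\infty\rho Pe^{-x}dx\geq\frac{\rho(x_1)}{x_1}\int_0^axPe^{-x}dx
+\rho(x_2)\int_a^\infty Pe^{-x}dx .
\]
We apply this to
\[
P_1=x^2-\tfrac92x+\tfrac72\quad(a=2),\qquad
P_2=x^2-\tfrac{45}8x+\tfrac{11}2\quad(a=3).
\]
The last integral vanishes in both cases. The one before it equals
$\frac12-\frac72e^{-2}>0$ and $\frac14-\frac{35}8e^{-3}>0$ respectively. Hence
$\av{P_i}\geq0$, which means $\sigma^2\geq-P_i(u)$.

Let $c(u)$, $1\leq u\leq2$, be the broken line through the points
\[
(u,c)=(1,1),\quad(\tfrac32,1),\quad(\tfrac{16}9,1.15),\quad(2,1.3).
\]
On the first segment $c=1\leq\sigma$. We have $-P_1(\frac32)=1$,
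$-P_1(\frac{16}9)=-P_2(\frac{16}9)=\frac{217}{162}>1.15^2$ and
$-P_2(2)=\frac74>1.3^2$. By convexity, $c^2+P_1(u)\leq0$ on the second segment
and $c^2+P_2(u)\leq0$ on the third. So $c\leq\sigma$ throughout.

The convex function $(u-c)^2-0.8c+0.5$ is below $-0.02$ at all four points, so it
is negative on the whole line. By (\ref{Y2}), $(u-c)^2<Y(c)$, and Lemma 3.1(i)
applies.\done

\stmt{Theorem 3.5}{Let $\chi(\epsilon)$ be nondecreasing, with limits $\chi_0>1$
as $\epsilon\to0$ and $\chi_\infty<\infty$ as $\epsilon\to\infty$.

\noindent(i) If $\chi_\infty\leq\chi_*$, there is no hump for any $N$.

\noindent(ii) If $\chi_\infty>\chi_*$, there is a hump for every sufficiently
large $N$.}

\pf (i) Two nondecreasing functions of $x$ have nonnegative covariance, so
(\ref{parts}) gives $\sigma^2\geq u$ and $1<u\leq\chi_\infty$. Take
$c=\sqrt u\leq\sigma$. By Lemma 3.1 it suffices to show that
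\[
(c^2-c)^2-Y_{\chi_\infty}(c)\leq0\qquad\text{for }1\leq c\leq\sqrt{\chi_\infty}.
\]
The left side is convex on this interval and negative at $c=1$. At
$c=\sqrt{\chi_\infty}$ it equals
$2\chi_\infty^{3/2}\zeta(\chi_\infty+1)[Q(\chi_\infty)-1]\leq0$.

(ii) As $T\to\infty$, the ratio $\rho(kTx)/\rho(kT)$ tends to
$x^{\chi_\infty-1}$, and it is bounded by $x^{\chi_0-1}+x^{\chi_\infty-1}$. Since
$\chi_0>1$, dominated convergence applies to the classical moments and to
$M_0,M_1,M_2$ at $z=1$. So $\sigma^2$, $R_*$ and $M_0/N_*$ tend to their values
for the power law with exponent $\chi_\infty$. By Theorem 3.2(i), $R_*>1$ and
$M_0<N_*$ for all large $T$. The function $N_*(T)$ is continuous and grows like
$T\rho(kT)$. Every large $N$ therefore equals $N_*(T)$ for such a $T$.\done

We turn to the specific heat. The criterion below is the familiar one
\cite{groot,bagnato}, written for a general $\rho$. We include the proof for
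completeness.

\stmt{Theorem 3.6}{$C_V$ is discontinuous at $T_c$ if and only if
$\int_0^1\rho\,\epsilon^{-2}d\epsilon<\infty$. This condition does not involve
$N$.}

\pf As $T\downarrow T_c$ we have $z\to1$. Also $n(1+n)\leq[2\sinh(x/2)]^{-2}$,
with equality at $z=1$. By dominated convergence $I_2$ is continuous at $T_c$,
and $I_1$ has a finite positive limit. If the stated integral converges, $I_0$
also has a finite limit. Otherwise $I_0\to\infty$ by Fatou's lemma. By
(\ref{cv}), the jump is the limit of $kI_1^2/NI_0$.\done

Combining these theorems, we can decide the conjecture. For a power law potential
$\sum_ic_i|r_i/a_i|^{n_i}$ we write $s=\sum_i1/n_i$, with $s=0$ for a box.

\stmt{Theorem 3.7}{(i) For any density of states, if there is a hump at every
sufficiently low temperature, then $C_V$ is discontinuous for every $N$.

\noindent(ii) Let $\epsilon=bp^l+U$ with $d\geq l$, where $U$ is a confining
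finite sum of nonconstant terms $c_\alpha\prod_i|r_i|^{n_{\alpha i}}$ with
$c_\alpha>0$ and $n_{\alpha i}\geq0$. Then a single hump implies that $C_V$ is
discontinuous.

\noindent(iii) Let $\epsilon=\sqrt{1+p^2}-1+U$, in units where the mass and the
speed of light are $1$, with $U$ a power law potential and $d/2+s>1$. A hump
occurs for some $N$ if and only if $d+s>\chi_*$, and $C_V$ is discontinuous if
and only if $d/2+s>2$. So the conjecture fails exactly when
\[
\frac d2+s\leq2\qquad\text{and}\qquad d+s>\chi_* .
\]

\noindent(iv) Let $\epsilon=p^2/2m+U$ in $d=3$, and let $r_0>0$. For the shell
trap $U\propto(r-r_0)^2$ and for the flat-bottomed trap
$U\propto\max(r^2-r_0^2,0)$, there is a hump for all large $N$, but $C_V$ is
continuous.}

\pf (i) By Theorem 3.3,
$\int_0^1\rho\,\epsilon^{-2}d\epsilon\leq\sum_{j\geq0}4^{j+1}G(2^{-j})<\infty$.
Now apply Theorem 3.6.

(ii) Let $V(v)$ be the volume of $\{U\leq v\}$. Integrating over the momentum
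gives $\rho\propto V$ for $d=l$, and
\begin{equation}\label{dos}
\rho(\epsilon)\propto\epsilon^{d/l-1}\int_0^1(1-y)^{d/l-2}\,V(\epsilon y)\,dy
\qquad(d>l).
\end{equation}
So $\rho$ is nondecreasing. In the variables $\xi_i=\ln|r_i|$, the function
$\ln U$ is convex and the volume element is $e^{\sum\xi_i}d^d\xi$. Pr\'ekopa's
theorem \cite{prekopa} states that marginals of log-concave functions are
log-concave. It shows that $\ln V$ is concave in $\ln v$.

Let $s_0\in[0,\infty]$ be the limiting slope of this function as $v\to0$. If
$d/l+s_0\leq2$, then $V/v^{s_0}$ is nonincreasing, and hence so is
$\rho/\epsilon$. Theorem 3.4 then excludes a hump. A hump therefore forces
$d/l+s_0>2$. Since $V=O(v^{s'})$ as $v\to0$ for every $s'<s_0$, we get
$\rho=O(\epsilon^{1+\delta})$ for some $\delta>0$, and Theorem 3.6 applies.

(iii) In a box the density of states is
$\rho_0\propto(1+\epsilon)[\epsilon(2+\epsilon)]^{d/2-1}$, with local exponent
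\[
\frac d2+\frac\epsilon{1+\epsilon}+\Big(\frac d2-1\Big)\frac\epsilon{2+\epsilon}.
\]
This is clearly increasing for $d\geq2$. For $d=1$ it equals
$1-[(1+\epsilon)(2+\epsilon)]^{-1}$, which is also increasing. For $s>0$,
\[
\rho(\epsilon)\propto\epsilon^s\int_0^1(1-y)^{s-1}\rho_0(\epsilon y)\,dy .
\]
By H\"older's inequality, such an integral preserves log-convexity in
$\ln\epsilon$. Thus $\chi(\epsilon)$ increases from $\chi_0=d/2+s$ to
$\chi_\infty=d+s$, and $\rho\sim\text{const}\cdot\epsilon^{\chi_0-1}$ as
$\epsilon\to0$. Theorems 3.5 and 3.6 give the claim.

(iv) For the flat-bottomed trap, $V\propto(v+v_0)^{3/2}$ with $v_0>0$. So
$d\ln V/d\ln v$ increases from $0$ to $3/2$. For the shell,
$V\propto(r_0+w)^3-\max(r_0-w,0)^3$ with $w\propto\sqrt v$, and
\[
\frac{d\ln V}{d\ln v}=\frac{3(r_0^2+w^2)}{2(3r_0^2+w^2)}\quad(w\leq r_0),\qquad
\frac{d\ln V}{d\ln v}=\frac{3w}{2(r_0+w)}\quad(w\geq r_0).
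\]
This increases from $1/2$ to $3/2$. By (\ref{dos}) and H\"older's inequality,
$\chi(\epsilon)$ increases to $\chi_\infty=3$ in both traps. At low energy $\rho$
is asymptotic to a multiple of $\epsilon^{1/2}$ for the flat bottom and of
$\epsilon$ for the shell. Theorem 3.5 gives the hump, and Theorem 3.6 shows that
there is no jump.\done

\section{Results and Discussion}
Table 1 collects the main cases. The conjecture can fail because the jump of
$C_V$ is decided at the very bottom of the spectrum, whereas the hump is decided
at energies of order $kT$. A power law has the same exponent at both scales. In
general the two are connected only when the hump can be followed to $T=0$.

\begin{table}[h!]
\centering
\caption{Hump in the condensed phase and behaviour of $C_V$ at $T_c$. The last
five rows contradict the BMB conjecture.}
\medskip
\begin{tabular}{|l|c|c|}
\hline
System & Hump & $C_V$\\
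\hline\hline
Power law, $1<\chi\leq2$ & none & continuous\\
Power law, $2<\chi\leq\chi_*$ & none & discontinuous\\
Power law, $\chi>\chi_*$ & every $N$ & discontinuous\\
$\rho$ nondecreasing, $\rho/\epsilon$ nonincreasing & none & continuous\\
\hline
Relativistic gas in a box, $d=3,4$ & large $N$ & continuous\\
Relativistic gas in a harmonic trap, $d=2$ & large $N$ & continuous\\
Shell trap, $d=3$ & large $N$ & continuous\\
Flat-bottomed harmonic trap, $d=3$ & large $N$ & continuous\\
Cubic lattice, one band & large $N$ & continuous\\
\hline
\end{tabular}
\end{table}

The humps of Theorem 3.5(ii) are true maxima of $R$ as a function of $T$ at fixed
$N$. As $T\to0$ we have $M_2\to0$ and $\sigma\geq1$, so $R\to0$. As $T\to\infty$
we have $z\leq N/Z\to0$, and $n$ lies between $ze^{-x}$ and $ze^{-x}/(1-z)$, so
$R\to1$. The excess is substantial: for $\chi_\infty=3$, $R_*$ tends to
$Q(3)^2\approx1.22$ as $N$ grows. In the same limit $\sigma^2\to\chi_\infty$.
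These counterexamples therefore remain valid if $C_V^{cl}$ is read as the
constant high temperature value $k\chi_\infty$.

The last row of the table follows directly from (\ref{Rstar}). Take
$\epsilon=2J\sum_{i=1}^3(1-\cos k_i)$, let $N$ be the filling, and denote the
Brillouin zone average by a bar. Then $\overline\epsilon=6J$, the variance of
$\epsilon$ is $6J^2$, and $6J\,\overline{\epsilon^{-1}}=1.516\ldots$ is Watson's
integral \cite{watson}. As $T\to\infty$ at $z=1$, we have
$M_j\sim\beta^{j-1}\overline{\epsilon^{j-1}}$ and $\sigma^2\sim6J^2\beta^2$.
Hence
\[
R_*\to\tfrac32,\qquad M_0/N_*\to0.758\ldots,\qquad N_*\to\infty .
\]
So there is a hump at every large filling. But $\rho$ vanishes like
$\epsilon^{1/2}$ at the band bottom, and $C_V$ is continuous. The same
calculation for $\rho=\epsilon$, cut off at $\epsilon=1$, gives $R_*\to2$ and
$M_0/N_*\to2/3$. The assumption that $\rho$ is nondecreasing thus cannot be
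dropped from Theorem 3.4.

The hypothesis of Theorem 3.3 is often met. Suppose that
$\rho\sim\text{const}\cdot\epsilon^{\chi_0-1}$ at low energy with
$\chi_0>\chi_*$, as for a three dimensional trap with a harmonic bottom. Then
$R_*$ and $M_0/N_*$ tend to their power law values as $T\to0$, and there is a
hump at every low temperature. Power laws also show that the exponent $2.1$ in
that theorem cannot be raised above $\chi_*$. We have not determined the best
exponent between these two values; any exponent above $2$ suffices for the jump.

Theorem 3.2 also corrects Table 2 of Ref.~\cite{fr}, which lists no hump for
$2<\chi<2.3$. There is one whenever $\chi_*<\chi<2.3$. An example is the
nonrelativistic gas in the potential $|r_1|^3+|r_2|^4+|r_3|^5$, for which
$\chi=137/60\approx2.283$.

\section{Conclusion}
The BMB conjecture is false as a general statement, already for ideal bosons in a
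convex trap. It becomes true for every ideal Bose gas once the hump is required
to persist to zero temperature under dilution. A single hump suffices for sums of
power laws with $d\geq l$. For the relativistic gas in a power law trap, the hump
is governed by $d+s$ and the jump by $d/2+s$, which answers the question raised
in Ref.~\cite{fr} for a gas with conserved particle number.

Apart from Theorem 3.2, our positive results concern the condensed phase, and we
have not excluded an excess of $R$ over $1$ above $T_c$ in other traps. Pair
creation and interactions are not included. It remains open whether a persistent
hump forces a singular specific heat in an interacting gas.

\end{document}
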